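\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\La}{\Lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{Uniqueness Sets for Spectra with Periodic Gaps:\\ a Proof by Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Olevskii and Ulanovskii proved that the Sobolev functions whose spectrum lies in a given set with periodic gaps are determined by their values on a uniformly discrete set. We give a short proof of this theorem, in full generality. The construction of infinitely many disjoint complete exponential systems, on which the original proof rests, is replaced by the choice of a finite subcover. No approximation and no $L^2$-estimate of periodizations is needed.
\end{abstract}

\section{Introduction}

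\noindent{\bf Sobolev Spaces}.
A function $f$ and its Fourier transform $F$ are related by
$$
f(x)=\int_\R e^{2\pi i xt}F(t)\,dt.
$$
Let $S\subset\R$ be a measurable set, and let $|S|$ be its measure. For $\alpha\geq0$, the Hilbert space $W_S^{(\alpha)}$ is formed by the functions $f$ such that $F=0$ a.e.\ outside $S$ and
$$
\|f\|_\alpha^2:=\int_\R(1+t^2)^\alpha|F(t)|^2\,dt<\infty.
$$
This norm is equivalent to the one with weight $1+|t|^{2\alpha}$ used in \cite{ou17}, and it increases with $\alpha$. The case $\alpha=0$ is the Paley--Wiener space $PW_S$.

If $\alpha>1/2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{ev}
|f(x)|\leq\|F\|_{L^1(\R)}\leq C_\alpha\|f\|_\alpha,\quad x\in\R.
\end{equation}
Thus $F$ is integrable, $f$ is continuous, and each map $f\mapsto f(x)$ is a bounded linear functional.

\medskip\noindent{\bf Uniqueness Sets}.
We call $\La\subset\R$ a {\it uniqueness set} for a space of continuous functions if only the zero element of the space vanishes on $\La$. The set $\La$ is {\it uniformly discrete} (u.d.) if the distances between its points are bounded below by a positive number. It has {\it uniform density} $D(\La)$ if every interval of length $r$ contains $rD(\La)+o(r)$ of its points as $r\to\infty$, uniformly in the position of the interval.

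\medskip\noindent{\bf Periodic Gaps}.
For $a>0$ write
$$
S_a:=(S+a\Z)\cap[0,a].
$$
In the terminology of \cite{ou17}, $S$ has {\it periodic weak gaps} if $|S_a|<a$ for some $a$. Such a set may be dense in $\R$ and have infinite measure. The main theorem of \cite{ou17} says that the spaces $W_S^{(\alpha)}$, $\alpha>1/2$, nevertheless have a u.d.\ uniqueness set of density $a$.

\medskip
The purpose of this note is to prove that theorem more simply. Sec.~2 recalls earlier work and says what we take from it. The whole proof is in Sec.~3. In Sec.~4, which is not needed for the proof, we apply the same argument to two other spaces.

\section{Earlier Results}

\noindent{\bf Spectra of Finite Measure}.
Landau \cite{l} found perturbations of $\Z$ which are uniqueness sets for $PW_S$ for certain finite unions of intervals $S$ of arbitrarily large measure. Olevskii and Ulanovskii \cite{ou08} gave a u.d.\ set of density one which serves all bounded sets $S$ with $|S|<1$. In \cite{ou11} they constructed, for each $S$ of finite measure, a u.d.\ uniqueness set of density $|S|$. Recently Bertolini, Florit-Simon, Liehr and Taylor \cite{bflt} found a single u.d.\ set of density one which serves all $S$ with $|S|<1$, bounded or not.

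\medskip\noindent{\bf Spectra with Periodic Gaps}.
The proof in \cite{ou17} develops the method of \cite{ou11}. First, by successive approximations with trigonometric polynomials, $\Z$ is split into infinitely many sets $Z_j$, each of which generates a complete exponential system in $L^2(S_1)$. Next, the periodizations of $e^{2\pi ixt}F(t)$ are shown to be square-integrable, so that this completeness can be applied to them. Finally, the sets $Z_j$ are shifted by a dense sequence of numbers, and their union is the uniqueness set. We know of no other proof. In \cite{bflt} the condition $\alpha>1/2$ is shown to be sharp, and its sufficiency is quoted from \cite{ou17}.

We keep two ideas from \cite{ou11,ou17}. One is to move symmetric blocks of integers by a dense sequence of shifts. The other is that a periodization which vanishes on a set of positive measure cannot be a non-zero trigonometric polynomial. The latter goes back to Benedicks \cite{b}, and it is reproved in Lemma~\ref{lem}.

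What is different is that we pass from this qualitative fact straight to the theorem, by weak compactness. The decomposition into complete systems and the $L^2$-estimate (Lemmas 1 and 2 in \cite{ou17}) both disappear, and each shift is used on just one finite block. Choosing finite subcovers along a sequence of compact sets is a standard device of general topology, where it shows that $\sigma$-compact spaces have Menger's covering property.

\section{Sobolev Spaces with Periodic Gaps}

\subsection{The Uniqueness Theorem}

\begin{theorem}[\cite{ou17}, Theorem 3]\label{main}
Let $a>0$, and let $S\subset\R$ be a measurable set with $|S_a|<a$. Then all the spaces $W_S^{(\alpha)}$, $\alpha>1/2$, have a common u.d.\ uniqueness set $\La$ with $D(\La)=a$.
\end{theorem}

Replacing $f(x)$ by $f(x/a)$ replaces $S$ by $S/a$ and $\La$ by $a\La$. So it suffices to treat $a=1$.

\subsection{Values on a Shifted Copy of $\Z$}

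\begin{lemma}\label{lem}
Let $|S_1|<1$, and let $F\in L^1(\R)$ vanish a.e.\ outside $S$. Then for every $x\in\R$ the sequence $f(n+x)$, $n\in\Z$, is either identically zero or has infinitely many non-zero terms.
\end{lemma}

\begin{proof}
The series
\begin{equation}\label{per}
H(t):=\sum_{j\in\Z}e^{2\pi ix(t+j)}F(t+j)
\end{equation}
converges in $L^1(0,1)$, and termwise integration gives $\int_0^1H(t)e^{2\pi int}\,dt=f(n+x)$. If only finitely many of these numbers are non-zero, then $H$ agrees a.e.\ with a trigonometric polynomial. But $H=0$ a.e.\ on $[0,1]\setminus S_1$, a set of positive measure. Hence this polynomial is zero, and so are all the numbers $f(n+x)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

1. Put $\theta_k:=\frac12\sin k$, $k=1,2,\dots$. This sequence is dense in $[-\frac12,\frac12]$, since $\pi$ is irrational, and $|\theta_{k+1}-\theta_k|\leq\frac12$. For integers $0=N_1<N_2<\dots$ to be chosen, define $\La=\{\lambda_n:n\in\Z\}$ by
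\begin{equation}\label{la}
\lambda_n:=n+\theta_k,\qquad N_k\leq|n|<N_{k+1}.
\end{equation}
Then $\lambda_{n+1}-\lambda_n\geq\frac12$ and $|\lambda_n-n|\leq\frac12$. So $\La$ is u.d.\ and $D(\La)=1$, whatever the $N_k$ are.

\medskip\noindent
2. Suppose $N_k$ has been chosen. Consider the set
$$
K_k:=\Big\{f\in W_S^{(1/2+1/k)}:\ \|f\|_{1/2+1/k}\leq k,\ \ \max_{m\in\Z,\,|m|\leq k}|f(m+\theta_k)|\geq\frac1k\Big\}.
$$
By (\ref{ev}), point evaluations are weakly continuous. Hence $K_k$ is a weakly closed subset of a ball in a Hilbert space, and so it is weakly compact. By Lemma~\ref{lem}, it is covered by the weakly open sets
$$
\{f: f(n+\theta_k)\neq0\},\qquad |n|\geq N_k.
$$
Take a finite subcover, and choose $N_{k+1}>N_k$ larger than every $|n|$ occurring in it. Then, by (\ref{la}), {\it no element of $K_k$ vanishes on $\La$}.

\medskip\noindent
3. Let $f$ be a non-zero element of $W_S^{(\alpha)}$, $\alpha>1/2$. By continuity, there are $c>0$, $m\in\Z$ and an open interval $I\subset[-\frac12,\frac12]$ such that $|f|>c$ on $m+I$. Since $\theta_k\in I$ for infinitely many $k$, we can take such a $k$ with
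$$
\tfrac12+\tfrac1k\leq\alpha,\qquad \|f\|_\alpha\leq k,\qquad |m|\leq k,\qquad \tfrac1k\leq c.
$$
Then $f\in K_k$, and so $f$ does not vanish on $\La$. \qed

\section{Other Function Spaces}

\subsection{Paley--Wiener Spaces}

Lemma~\ref{lem} asks only that $F$ be integrable. For this reason the same proof gives the main result of \cite{ou11}, without the weighted spaces used there.

\begin{theorem}[\cite{ou11}]
If $0<|S|<\infty$, then $PW_S$ has a u.d.\ uniqueness set of density $|S|$.
\end{theorem}

\begin{proof}
Re-scale so that $|S|=1$. Then (\ref{ev}) holds on $PW_S$ with $\alpha=0$. If $|S_1|<1$, repeat Sec.~3.3 with $PW_S$ and $\|f\|_0$ in place of all the Sobolev spaces and norms, omitting the first condition on $k$ in Step~3.

If $|S_1|=1$, then the function $\sum_j{\bf 1}_S(t+j)$ is at least $1$ a.e.\ and has integral $1$ over $[0,1]$, so it equals $1$ a.e. Hence for a.e.\ $t$ the series (\ref{per}) has at most one non-zero term. Taking $x=0$, we see that $f|_\Z=0$ implies $H=0$, and then $F=0$. So one can take $\La=\Z$.
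\end{proof}

\subsection{Functions with Quadratic Decay}

Let $Y_S$ be the space of continuous functions $f$ such that $(1+x^2)f(x)$ is bounded and $F=0$ a.e.\ outside $S$. Here $F$ need not be integrable, so we apply compactness on the circle.

\begin{theorem}[\cite{ou17}, Theorem 4]
If $|S_a|<a$, then $Y_S$ has a u.d.\ uniqueness set of density $a$.
\end{theorem}

\begin{proof}
1. Assume $a=1$. Regard $L^2(S_1)$ as a subspace of $L^2(0,1)$, write $c_n(G):=\int_0^1G(t)e^{2\pi int}\,dt$, and set
$$
K_k:=\Big\{G\in L^2(S_1):\ \|G\|_{L^2}\leq k,\ \ \max_{|m|\leq k}|c_m(G)|\geq\frac1k\Big\}.
$$
This set is weakly compact and contains no trigonometric polynomial. As before, we choose the $N_k$ so that every $G\in K_k$ has a non-zero coefficient $c_n(G)$ with $N_k\leq|n|<N_{k+1}$. Define $\La$ by (\ref{la}).

2. Let $f\in Y_S$, $f\neq0$. The function
$$
G_x(t):=\sum_{n\in\Z}f(n+x)e^{-2\pi int}
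$$
is bounded and continuous in $(x,t)$. For fixed $t$, the function $x\mapsto e^{-2\pi ixt}G_x(t)$ has period $1$ and Fourier coefficients $F(t+j)$, $j\in\Z$. So it vanishes identically for a.e.\ $t\in[0,1]\setminus S_1$. Thus the functions $G_x$ form a bounded subset of $L^2(S_1)$, and $c_n(G_x)=f(n+x)$. As in Step~3 of Sec.~3.3, we get $G_{\theta_k}\in K_k$ for some $k$. Hence $f$ does not vanish on $\La$.
\end{proof}

\section{Remarks}

\subsection{Several Variables}

The proof of Theorem~\ref{main} also works in $\R^p$, for $\alpha>p/2$ and $|(S+\Z^p)\cap[0,1]^p|<1$. Lemma~\ref{lem} holds because the zeros of a non-zero trigonometric polynomial in $p$ variables form a null set. In Sec.~3.3, read $|\cdot|$ as the maximum norm on $\R^p$ and replace the exponent $1/2+1/k$ by $p/2+1/k$. To get the $\theta_k$, take a dense sequence in $[-\frac12,\frac12]^p$ and insert the midpoint between each two consecutive terms. Then $|\lambda_n-\lambda_{n'}|\geq\frac12$ if $|n-n'|=1$, and $|\lambda_n-\lambda_{n'}|\geq1$ if $|n-n'|\geq2$.

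\subsection{Dense Shifts are Necessary}

Let $S=A+\Z$, where $A\subset[0,1]$ and $|A|>0$. Then every uniqueness set for $W_S^{(\alpha)}$ is dense modulo $1$. Indeed, suppose $\La$ misses $I+\Z$ for an open interval $I$ with $|I|<1$. Take a smooth function $g\neq0$ supported in $I$, with Fourier transform $\hat g$. The function
$$
f(x):=\sum_{n\in\Z}c_n({\bf 1}_A)\,g(x-n)
$$
is non-zero and vanishes on $\La$. Its Fourier transform is $\hat g\,{\bf 1}_S$, so it belongs to every $W_S^{(\alpha)}$.

\subsection{A Question}

Lemma~\ref{lem} holds for all $F\in L^1(S)$, but the unit ball of $L^1(S)$ is not weakly compact when $|S|>0$. So our argument does not decide the following: {\it if $S$ has periodic weak gaps, is there a u.d.\ uniqueness set for the space of all $f$ with $F\in L^1(S)$?} The answer is positive when $S$ has finite measure \cite[Theorem 1.1]{bflt}, and when $S_a$ omits a subinterval of $[0,a]$ \cite[Theorem 5]{ou17}.

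\end{document}
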